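\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Local BPS Invariants in Low Genus]
{Local BPS Invariants in Low Genus: A Proof without Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Choi, van Garrel, Katz and Takahashi for the genus zero BPS invariants of a local del Pezzo surface, and for the underlying Poincar\'e polynomials, in classes of arithmetic genus at most 2. Outside one projective space, the duals of the stable sheaves are cokernels of maps from the canonical bundle to rank one sheaves without cohomology, and these can be listed directly. The argument also covers the class $-2K$ on a surface of degree one, which their theorem excludes.
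\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex del Pezzo surface, and let $M_\beta$ be the moduli space of stable one-dimensional sheaves on $S$ of class $\beta$ and holomorphic Euler characteristic $1$. The genus zero BPS invariant $n_\beta$ of the Calabi-Yau threefold $\mathrm{Tot}(K_S)$, as defined by Katz \cite{Katz}, equals the topological Euler characteristic $e(M_\beta)$ up to sign. We give a new proof of the following theorem of Choi, van Garrel, Katz and Takahashi \cite[Theorem 1.1]{CGKT}. Here $S_8$ stands for a del Pezzo surface of degree one.

\begin{Theorem}[Theorem~\ref{thm:final}]\label{thm:main}
Suppose that the curve class $\beta$ on $S$ is a line class, a conic class, or nef and big, and that $p_a(\beta)\le 2$. Put $w=(-K_S).\beta$, and write $\eta$ for the largest number of disjoint lines orthogonal to $\beta$. Then
\begin{itemize}
\item[(i)] $n_\beta=(-1)^{w-1}w$ for $p_a(\beta)=0$,
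\item[(ii)] $n_\beta=(-1)^{w-1}w\,(e(S)-\eta)$ for $p_a(\beta)=1$, $\beta\ne -K_{S_8}$,
\item[(iii)] $n_\beta=12$ for $\beta=-K_{S_8}$,
\item[(iv)] $n_\beta=(-1)^{w-1}w\left(\binom{e(S)-\eta}{2}+5\right)$ for $p_a(\beta)=2$, $\beta\ne -2K_{S_8}$.
\end{itemize}
\end{Theorem}

We prove it in the refined form \cite[Theorem 4.13]{CGKT}, which gives the whole Poincar\'e polynomial $P_t(M_\beta)$. The excluded class $-2K_{S_8}$ is treated in Example~\ref{ex:S8}.

The proof in \cite{CGKT} goes through the moduli spaces of $\delta$-stable pairs. For large $\delta$ these are relative Hilbert schemes, which are described using Di Rocco's criterion for $k$-very ampleness. The walls in genus 2 are found class by class, starting from a list of fifteen types of conic classes. Each wall is crossed by computing Ext groups of pairs, and $P_t(M_\beta)$ is recovered by comparing pairs of Euler characteristics $1$ and $-1$. We know of no other proof for all $S$. The class $(2,3)$ on $\PP^1\times\PP^1$ was treated earlier by Maican \cite{Maican} and by Chung and Moon \cite{CM}. The divisibility of $P_t(M_\beta)$ by $P_t(\PP^{w-1})$, conjectured in \cite{CGKT}, has since been proved by Guo and Wu \cite{GW} for $\PP^2$ and by Zhao \cite{Zhao} in general. Divisibility does not determine the quotient, and we do not use it.

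Our strategy is to dualize, so that the stable sheaves $G$ have $\chi(G)=-1$. Unless $G$ is the structure sheaf of a curve, it has a unique nonsplit extension
\[0\to K_S\to E\to G\to 0,\]
and $E$ is a rank one sheaf without cohomology. The key point is that \emph{the stability of $G$ depends only on $E$, and not on the map $K_S\to E$} (Proposition~\ref{prop:key}). So it suffices to list the sheaves $E$. Once the lines orthogonal to $\beta$ are contracted, $E$ is a fixed line bundle in genus 0 and the ideal sheaf of a point in genus 1. In genus 2 the surface is a conic bundle, and $E$ is either a twisted ideal sheaf of two points or has torsion along one fiber. No moduli of stable pairs, very ampleness criterion or list of curve classes is needed.

Several ingredients come from earlier work. Yuan \cite{Yuan2} uses the extension above to compare moduli of one-dimensional sheaves with Hilbert schemes, bounding the dimension of the loci where $E$ has torsion or $G$ is unstable; see also \cite{Yuan1,Rains}. Proposition~\ref{prop:key} makes this comparison exact for $\chi=-1$. The contraction of lines and the use of the class $K_S+\beta$ are taken from \cite{CGKT}, and we prove what we need of both. The description in genus 1 goes back to Le Potier \cite{LeP} for plane cubics. On $\PP^1\times\PP^1$, our strata in genus 2 are a regrouping of those found by Maican \cite{Maican} with a Beilinson spectral sequence.

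In \S~\ref{sec:prelim} we fix notation and determine $K_S+\beta$. In \S~\ref{sec:local} we pass from stable sheaves to rank one sheaves, and in \S~\ref{sec:calc} we count.

\section{Preliminaries}\label{sec:prelim}

We write $K$ for the canonical class and the canonical bundle of $S$. Effective divisors are allowed to be zero. A \emph{line class} is a class $l$ with $l^2=K.l=-1$, and a \emph{conic class} is a class $f$ with $f^2=0$ and $K.f=-2$. We use the following classical facts (see \cite[Chapter 8]{Dol}).
\begin{itemize}
\item[(a)] The general member of $|-K|$ is a smooth elliptic curve. The system is base point free if $K^2\ge2$. On $S_8$ it is a pencil of integral curves with one base point.
\item[(b)] A line class contains a unique curve, which is a $(-1)$-curve and is called a \emph{line}. All other integral curves have nonnegative self-intersection. Contracting a line gives a del Pezzo surface.
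\item[(c)] A conic class is the fiber class of a morphism $S\to\PP^1$, and $-K$ embeds $S$ as a family of conics in a $\PP^2$-bundle over $\PP^1$. There are $e(S)-4$ singular fibers, each a pair of distinct lines.
\end{itemize}

From now on $\beta$ is a line class, a conic class or a nef and big curve class, and
\[g=p_a(\beta)\le 2,\qquad w=(-K).\beta,\qquad A=K+\beta.\]
The higher cohomology of $\cO(A)$ vanishes. For nef and big $\beta$ this is the Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{Laz}. In the other cases it follows from $0\to K\to\cO(A)\to\omega_C\to0$, where $C\in|\beta|$ is a smooth rational curve. Riemann-Roch and the sequence $0\to\cO(A)\to\cO(\beta)\to\cO_B(\beta)\to0$, with $B\in|-K|$ smooth, now give
\begin{equation}\label{eq:h0}
h^0(A)=\chi(A)=g,\qquad h^0(\beta)=w+g.
\end{equation}

\begin{definition}
We call $\beta$ \emph{minimal} if $g=0$, or if $\beta.l\ge1$ for every line $l$.
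\end{definition}

\begin{lemma}\label{lem:adjoint}
Let $\beta$ be minimal.
\begin{itemize}
\item[(i)] If $g=1$, then $A=0$. If $g=2$, then $A$ is a conic class or $A=-K_{S_8}$.
\item[(ii)] If $R\ne0$ and $A-R$ are both effective, then $g=2$ and $h^0(A-R)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g=0$, then $|A|$ is empty and there is nothing to prove. Otherwise $A$ is effective and $A.l\ge0$ for all lines, so $A$ is nef. Adjunction reads
\[2g-2=A^2+(-K).A,\]
where $A^2\ge0$, and $(-K).A>0$ unless $A=0$. Thus $A=0$ if $g=1$. If $g=2$, then either $A$ is a conic class or $A^2=(-K).A=1$. In the latter case the Hodge index theorem gives $K^2=1$ and $A=-K$. This proves (i). In each case $|A|$ has no fixed curve, so $h^0(A-R)\le g-1$, which proves (ii).
\end{proof}

Let $P_t$ be the virtual Poincar\'e polynomial \cite[\S 4.5]{Fulton}, normalized so that
\[P_t(\PP^{k-1})=[k]:=1+t+\dots+t^{k-1}.\]
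For smooth projective $M$ it equals $\sum_i b_i(M)t^{i/2}$. It is additive over locally closed decompositions and multiplicative in Zariski locally trivial fibrations. It is also preserved by bijective morphisms, since over $\CC$ these are piecewise isomorphisms. With $e=e(S)$, we have $P_t(S)=1+(e-2)t+t^2$ and, by \cite{Got},
\begin{equation}\label{eq:hilb}
P_t(\Hilb^2S)=1+(e-1)t+\tbinom e2t^2+(e-1)t^3+t^4.
\end{equation}

\section{Local BPS invariants and Extensions}\label{sec:local}

\subsection{BPS invariants}

A pure one-dimensional sheaf $F$ is \emph{stable} if its slope $\chi(F)/((-K).c_1(F))$ exceeds that of every nonzero proper subsheaf. For a torsion sheaf with $\chi=\pm1$ this condition, purity included, takes a simple form:
\begin{itemize}
\item if $\chi=1$, it says that every proper subsheaf has $\chi\le0$;
\item if $\chi=-1$, it says that every nonzero subsheaf has $\chi<0$.
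\end{itemize}
Let $M_\beta$ and $N_\beta$ be the projective moduli spaces of stable sheaves of class $\beta$ with $\chi=1$ and $\chi=-1$ respectively.

For stable $F$ we have $\Ext^2(F,F)^\vee=\Hom(F,F\otimes K)=0$ by comparing slopes. Hence $M_\beta$ is smooth, of dimension $1-\chi(F,F)=\beta^2+1=2g+w-1$. The same comparison shows that the fiber coordinate annihilates every stable sheaf on $\mathrm{Tot}(K)$, so $M_\beta$ is also the moduli space for this threefold. By definition $n_\beta$ is the degree of its virtual class \cite{Katz}, and smoothness gives \cite{Behrend}
\begin{equation}\label{eq:bps}
n_\beta=(-1)^{w-1}e(M_\beta).
\end{equation}

A pure one-dimensional sheaf on a smooth projective surface, or a flat family of such sheaves, has a locally free resolution
\begin{equation}\label{eq:res}
0\to V_1\to V_0\to F\to0.
\end{equation}
The functor $F\mapsto\mathcal{E}xt^1(F,K)$ is an exact contravariant involution on these sheaves \cite[\S 1.1]{HL}. It preserves $c_1$ and changes the sign of $\chi$, so it preserves stability. It is computed by transposing \eqref{eq:res}, so it works in families. This gives the standard isomorphism $M_\beta\simeq N_\beta$ (see \cite{Duality}).

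\subsection{Blowup property}

The next statement is the part of \cite[Proposition 3.10]{CGKT} that we need. The proof is a condensed form of the one given there; compare also \cite[Lemma 3.1]{Zhao}.

\begin{lemma}\label{lem:blowup}
Let $\pi:S\to S'$ contract a line $l$ to a point $p$, and let $\beta=\pi^*\beta'$. Then $\pi^*$ defines a bijective morphism $M_{\beta'}\to M_\beta$.
\end{lemma}

\begin{proof}
Let $F'$ be pure of dimension one on $S'$. Its resolution \eqref{eq:res} stays exact under $\pi^*$, as the first map stays generically injective. So $\pi^*F'$ is pure, $R\pi_*\pi^*F'=F'$, and flat families pull back to flat families. Note also that $\chi(\pi_*J)\ge\chi(J)$ for every coherent sheaf $J$ on $S$, because $R^1\pi_*J$ is supported at $p$.

Let $F'\in M_{\beta'}$, and let $J\subset\pi^*F'$ have $\chi(J)\ge1$. Then $\pi_*J=F'$ by stability. So the identity of $\pi^*F'=\pi^*\pi_*J$ factors through $J$, and $J=\pi^*F'$. Thus $\pi^*F'$ is stable, and we get an injective morphism $M_{\beta'}\to M_\beta$.

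Now let $F\in M_\beta$. The sheaf $F'=\pi_*F$ has class $\beta'$. It is pure, because $\Hom(\cO_p,F')=\Hom(\cO_l,F)=0$ by stability. Take any $J'\subset F'$ with $\chi(J')\ge1$, for instance $F'$ itself, and let $J$ be the image of $\pi^*J'\to F$. As a quotient of $\pi^*J'$, it has $R^1\pi_*J=0$. The inclusion $J'\subset\pi_*J$ is an equality away from $p$, so
\[\chi(J)=\chi(\pi_*J)\ge\chi(J')\ge1.\]
Stability forces $J=F$. Both inequalities are then equalities, so $J'=F'$ and $\chi(F')=1$. Hence $F'\in M_{\beta'}$, and $\pi^*F'\to F$ is surjective. A surjection between pure sheaves of the same class is an isomorphism.
\end{proof}

\subsection{Extensions by the canonical bundle}

Let $N_\beta^\circ\subset N_\beta$ be the open set where $H^0(G)=0$.

\begin{definition}
A coherent sheaf $E$ of rank one with $c_1(E)=A$ is \emph{admissible} if $H^*(E)=0$ and every nonzero torsion subsheaf of $E$ has $\chi<0$.
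\end{definition}

\begin{proposition}\label{prop:key}
The assignment $(E,\varphi)\mapsto\coker\varphi$ is a bijection from the isomorphism classes of pairs $(E,\varphi)$, with $E$ admissible and $\varphi:K\to E$ injective, to $N_\beta^\circ$.
\end{proposition}

\begin{proof}
Consider an extension $0\to K\to E\to G\to0$, with $G$ a torsion sheaf of class $\beta$. The only cohomology of $K$ is $H^2(K)=\CC$, and Serre duality $\Ext^1(G,K)=H^1(G)^\vee$ identifies the extension class with the connecting map $H^1(G)\to H^2(K)$. Therefore $H^*(E)=0$ if and only if $h^0(G)=0$, $h^1(G)=1$ and the extension is nonsplit.

A sheaf $G\in N_\beta^\circ$ has exactly one nonsplit extension up to scalars. Its middle term is admissible, since torsion subsheaves of $E$ inject into $G$.

Conversely, let $E$ be admissible, so that $H^0(G)=0$ and $\chi(G)=-1$. Suppose that $J\subset G$ has $\chi(J)\ge0$. From $H^0(J)=0$ we get $H^1(J)=0$, that is, $\Ext^1(J,K)=0$. So $J$ lifts to a torsion subsheaf of $E$, and hence $J=0$. Thus $G$ is stable.
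\end{proof}

\begin{remark}\label{rem:families}
Suppose that a variety $V$, possibly disconnected, carries a flat family of such pairs, with $\varphi$ given up to scalars, in which each isomorphism class occurs exactly once. Since $\varphi$ is injective on every fiber, the cokernels form a flat family. They define a bijective morphism $V\to N_\beta^\circ$, so $P_t(N_\beta^\circ)=P_t(V)$.
\end{remark}

It remains to find the complement of $N_\beta^\circ$ and the admissible sheaves. Both are controlled by Lemma~\ref{lem:adjoint}(ii).

\begin{lemma}\label{lem:sections}
Let $\beta$ be minimal. Then $N_\beta\setminus N_\beta^\circ$ is empty if $g\le1$, and consists of the sheaves $\cO_C$, $C\in|\beta|$, if $g=2$.
\end{lemma}

\begin{proof}
For an effective divisor $D$ we have $h^1(\cO_D)=h^2(-D)=h^0(K+D)$. If $\beta-D$ is effective and nonzero, this is at most $1$ by Lemma~\ref{lem:adjoint}(ii), and so $\chi(\cO_D)\ge0$.

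By purity, a nonzero section of $G\in N_\beta$ generates a subsheaf $\cO_D$, where $D\neq 0$ and $\beta-D$ are effective. As $\chi(\cO_D)<0$, we must have $D\in|\beta|$. Then $\chi(\cO_D)=1-g$ gives $g=2$ and $G=\cO_D$.

Conversely, let $g=2$ and $C\in|\beta|$. A nonzero subsheaf $J\subset\cO_C$ is the ideal of a subscheme $W\subsetneq C$. If $D$ is the divisorial part of $W$, then $\chi(\cO_W)\ge\chi(\cO_D)\ge0$. Hence $\chi(J)=-1-\chi(\cO_W)<0$, and $\cO_C$ is stable.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $\beta$ be minimal.
\begin{itemize}
\item[(i)] The torsion free admissible sheaves are the $I_Z(A)$, where $Z$ has length $g$ and $H^0(I_Z(A))=0$.
\item[(ii)] An admissible sheaf with torsion can exist only if $g=2$. It is then an extension
\[0\to T\to E\to\cO(A-R)\to0,\]
where $R\ne0$ and $A-R$ are effective and $T\in N_R$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\chi(I_Z(A))=g-\operatorname{length}Z$ and $H^2(I_Z(A))=H^2(A)=0$.

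For (ii), let $T\ne0$ be the torsion subsheaf of $E$. It is pure of some class $R\ne0$, and $E/T=I_Z(A-R)$ for a finite subscheme $Z$. Since $H^*(E)=0$, the sheaf $E/T$ has no higher cohomology, and
\[h^0(I_Z(A-R))=-\chi(T)\ge1.\]
By Lemma~\ref{lem:adjoint}(ii), $g=2$ and $h^0(A-R)=1$. Hence $\chi(T)=-1$, so $T\in N_R$. As $A-R$ is effective, $h^2(A-R)=0$. Therefore $1=\chi(I_Z(A-R))\le1-\operatorname{length}Z$, and $Z$ is empty.
\end{proof}

\section{Calculations of local BPS numbers}\label{sec:calc}

We first treat minimal classes, and we write $e=e(S)$.

\subsection{Arithmetic genus 0}\label{sec:g0}

By Lemmas~\ref{lem:sections} and \ref{lem:admissible}, $N_\beta=N_\beta^\circ$ and the only admissible sheaf is $\cO(A)$. A nonzero map $K\to\cO(A)$ is the equation of a curve $C\in|\beta|=\PP^{w-1}$, and its cokernel is $\omega_C$. So $N_\beta$ consists of the sheaves $\omega_C$, and Remark~\ref{rem:families} gives
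\begin{equation}\label{eq:g0}
P_t(M_\beta)=[w].
\end{equation}

\subsection{Arithmetic genus 1}\label{sec:g1}

Here $\beta=-K$. Again $N_\beta=N_\beta^\circ$, and the admissible sheaves are the ideal sheaves $I_p$ of points. A nonzero map $K\to I_p$ is the equation of an anticanonical curve through $p$. So the pairs $(E,\varphi)$ are parametrized by
\[Y=\{(C,p): C\in|-K|,\ p\in C\}.\]
If $K^2\ge2$, then $Y$ is a $\PP^{w-1}$-bundle over $S$. If $K^2=1$, it is the blowup of $S_8$ at the base point of $|-K|$. Hence
\begin{equation}\label{eq:g1}
P_t(M_{-K})=\begin{cases}[w]\,(1+(e-2)t+t^2)&\text{if }K^2\ge2,\\ 1+10t+t^2&\text{if }K^2=1.\end{cases}
\end{equation}

\subsection{Arithmetic genus 2}

\begin{proposition}\label{prop:g2}
If $\beta\ne-2K_{S_8}$ is minimal and $g=2$, then
\[P_t(M_\beta)=[w]\left(1+(e-2)t+\left(\tbinom{e-2}{2}+4\right)t^2+(e-2)t^3+t^4\right).\]
\end{proposition}

\begin{proof}
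By Lemma~\ref{lem:adjoint}, $A$ is the fiber class of a conic bundle $S\to\PP^1$, and $w=K^2+2$. Call a line \emph{vertical} if it lies in a fiber. There are $m=2e-8$ vertical lines.

\smallskip
\emph{Step 1: the torsion free sheaves $E$.} These are parametrized by the open set $U\subset\Hilb^2S$ of subschemes not contained in a fiber. A subscheme $Z$ which does lie in a fiber spans a line in the plane of that fiber. This maps the relative Hilbert scheme $\Hilb^2(S/\PP^1)$ to the dual $\PP^2$-bundle over $\PP^1$. A line not contained in the conic cuts out exactly one $Z$, while the preimage of a vertical line $l$ is $\Hilb^2l=\PP^2$. Hence
\begin{equation}\label{eq:U}
P_t(U)=P_t(\Hilb^2S)-[2][3]-m(t+t^2).
\end{equation}

\emph{Step 2: the sheaves $E$ with torsion.} In Lemma~\ref{lem:admissible}(ii), $R$ must be the class of a fiber or of a vertical line. By \S~\ref{sec:g0}, $E$ is therefore an extension
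\[0\to\omega_C\to E\to\cO(C')\to0,\]
where $C+C'$ is a fiber and $C\ne0$. The only cohomology groups of the outer terms are $H^1(\omega_C)=\CC$ and $H^0(\cO(C'))=\CC$. So such an extension is admissible exactly when the connecting map is nonzero, that is, when its class has nonzero image under the surjection
\[\Ext^1(\cO(C'),\omega_C)=H^1(\omega_C(-C'))\longrightarrow H^1(\omega_C)=\CC.\]
The outer terms are determined by $E$ and have only scalar endomorphisms. Thus, for a given $C$, the admissible sheaves correspond to the extension classes with image $1$. If $C$ is a fiber, there is one such class. If $C$ is a vertical line, the source is $H^1(\cO_{\PP^1}(-3))=\CC^2$, and these classes form an affine line.

Altogether the admissible sheaves are parametrized by
\[X=U\sqcup\PP^1\sqcup(m\text{ copies of }\mathbb{A}^1).\]
We regard $\PP^1$ here as the disjoint union of $\mathbb{A}^1$ and a point. Then the universal ideal sheaf and the universal extensions give a flat family over $X$. Every member has $\End(E)=\CC$. For the extensions, this holds because they are nonsplit and $\Hom(\cO(C'),\omega_C)=0$.

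\smallskip
\emph{Step 3: the maps $\varphi$.} Let $E$ be admissible, and let $B\in|-K|$ be a smooth curve which is not in the support of the torsion of $E$. The exact sequence
\[0\to E\to E(-K)\to E(-K)|_B\to0\]
shows that $H^*(E(-K))=H^*(E(-K)|_B)$. Modulo a subsheaf of finite length, $E(-K)|_B$ is the line bundle $\cO_B(\beta)(-Z\cap B)$ or $\cO_B(\beta-C)$. Its degree is at least $w-2>0$, and $B$ is elliptic. So $E(-K)$ has no higher cohomology, and Riemann-Roch gives $h^0(E(-K))=\chi(E)+w=w$. By cohomology and base change, the spaces $\PP\Hom(K,E)$ form a Zariski locally trivial $\PP^{w-1}$-bundle over $X$.

A map $K\to E$ fails to be injective exactly when it lands in the torsion of $E$. Now $\Hom(K,\omega_C)=H^0(\cO_C(C))$ is zero if $C$ is a line, and is $\CC$ if $C$ is a fiber. So the pairs $(E,\varphi)$ are parametrized by our bundle with one section over $\PP^1\subset X$ removed, and $P_t(N_\beta^\circ)=[w]P_t(X)-[2]$.

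\smallskip
\emph{Step 4: the sum.} By Lemma~\ref{lem:sections} and \eqref{eq:h0}, the rest of $N_\beta$ contributes $P_t(|\beta|)=[w+2]$. Since $[w+2]-[2]=t^2[w]$, we obtain
\begin{equation}\label{eq:sum}
P_t(M_\beta)=[w]\,(P_t(X)+t^2).
\end{equation}
Finally, $P_t(X)=P_t(U)+[2]+mt$, so \eqref{eq:U} gives
\[P_t(X)+t^2=P_t(\Hilb^2S)-t[3]-(2e-8)t^2.\]
Substitute \eqref{eq:hilb} and use $\binom e2-2e+7=\binom{e-2}2+4$.
\end{proof}

We can now drop the assumption of minimality.

\begin{Theorem}\label{thm:final}
Let $\beta$, $w$ and $\eta$ be as in Theorem~\ref{thm:main}, and put $\rho=e(S)-\eta-2$. Then $P_t(M_\beta)$ equals
\begin{itemize}
\item[(i)] $[w]$ for $p_a(\beta)=0$,
\item[(ii)] $[w]\,(1+\rho t+t^2)$ for $p_a(\beta)=1$, $\beta\ne-K_{S_8}$,
\item[(iii)] $1+10t+t^2$ for $\beta=-K_{S_8}$,
\item[(iv)] $[w]\left(1+\rho t+\left(\binom\rho2+4\right)t^2+\rho t^3+t^4\right)$ for $p_a(\beta)=2$, $\beta\ne-2K_{S_8}$.
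\end{itemize}
Consequently, $n_\beta$ has the values stated in Theorem~\ref{thm:main}.
\end{Theorem}

\begin{proof}
Parts (i) and (iii) are contained in \eqref{eq:g0} and \eqref{eq:g1}. In (ii) and (iv), $\beta$ is nef and big. Two distinct lines $l_1,l_2$ orthogonal to $\beta$ satisfy $(l_1+l_2)^2<0$ by the Hodge index theorem, so they are disjoint. Thus $\eta$ counts all such lines. Let $\pi:S\to S'$ contract them. Then $e(S')=\rho+2$ and $\beta=\pi^*\beta'$, where $\beta'$ is nef and big with the same $g$ and $w$. The class $\beta'$ is minimal, since a line orthogonal to it would pull back to a further line class orthogonal to $\beta$. It is not an excluded class, since $S'$ has degree one only if $S'=S$. Now apply Lemma~\ref{lem:blowup} $\eta$ times, followed by \eqref{eq:g1} or Proposition~\ref{prop:g2}.

To obtain $n_\beta$, set $t=1$ and use \eqref{eq:bps}, noting that $\binom\rho2+2\rho+6=\binom{\rho+2}2+5$.
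\end{proof}

The same steps settle the one class left out of the theorem.

\begin{example}\label{ex:S8}
Let $\beta=-2K_{S_8}$, so that $A=-K$ and $w=2$. Let $b$ be the base point of $|-K|$. The surface $Y$ of \S~\ref{sec:g1} is a Weierstrass family of integral plane cubics over $\PP^1$.

In Step 1, $U$ is now the set of subschemes $Z$ lying on no member of $|-K|$. Any other $Z$ lies on a unique cubic $C$, and the line spanned by $Z$ meets $C$ in a residual point. Conversely, a point of $C$ and a line through it determine $Z$. So the complement of $U$ is parametrized by a $\PP^1$-bundle over $Y$, and $P_t(U)=P_t(\Hilb^2S_8)-[2]P_t(Y)$.

In Step 2 we have $R=A$, because all members of $|A|$ are integral. Each $(C,p)\in Y$ gives exactly one admissible sheaf, the nonsplit extension of $\cO$ by the ideal sheaf $I_{p/C}$. Thus $P_t(X)=P_t(U)+P_t(Y)$.

In Step 3 the line bundles on $B$ have degree at least $1$, as $Z\not\subset B$. The space $H^0(\cO_C(-K))$ is spanned by a section vanishing only at $b$. So $\Hom(K,I_{p/C})$ is $\CC$ if $p=b$ and is zero otherwise, and again one section over a $\PP^1$ is removed. Hence \eqref{eq:sum} holds, and
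\[P_t(M_\beta)=[2]\left(P_t(\Hilb^2S_8)-tP_t(Y)+t^2\right)=(1+t)(1+9t+46t^2+9t^3+t^4).\]
In particular $n_\beta=-132$, in agreement with the log BPS number $66$ recorded in \cite[\S 1.1]{logbps}.
\end{example}

\end{document}
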